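# The Buchdahl limit in Ricci-based gravity: junction conditions and maximum compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchdahl's limit $M/r_S<4/9$ is one of the few predictions of General Relativity for compact stars that does not depend on the equation of state. We determine how it changes in the metric-affine theories with Lagrangian $\mathcal R+\alpha\mathcal R^2+\beta\mathcal R_{\mu\nu}\mathcal R^{\mu\nu}+\dots$, for stars much larger than the length scale of the theory. The answer is controlled by $\tau=3\alpha+\beta$. For $\tau>0$ the maximum compactness over all monotone equations of state is, to leading order, $4/9-(49\pi^2/243)^{1/3}(\tau/r_S^2)^{2/3}$. Both the exponent and the constant are sharp. For $\tau<0$ there are smooth stars, with positive and non-increasing density and pressure, that violate Buchdahl's limit, and the largest possible excess is of order $|\tau|^{1/2}/r_S$. We also extend the shell-free junction conditions from Palatini $f(\mathcal R)$ gravity to generic Ricci-based theories, including Eddington-inspired Born-Infeld gravity.

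## 1. Preamble

### 1.1 Introduction

#### 1.1.1 Compactness beyond General Relativity

The use of stars as tests of gravity is hampered by the degeneracy between the equation of state (EOS) and the parameters of the gravitational theory, as reviewed by Olmo, Rubiera-Garcia and Wojnar [1]. Statements valid for every EOS avoid this difficulty. In General Relativity (GR) the best known one is due to Buchdahl [2]: a static fluid sphere whose density does not increase outwards has compactness $\mathcal C\equiv M/r_S<4/9$.

This limit has been studied in metric $f(R)$ gravity by Goswami et al. [3] and by Carpio Fernández and de la Cruz-Dombriz [4]. Bueno et al. [5] and Arrechea et al. [6] consider theories with modified vacuum solutions. Two ideas from semiclassical gravity are also relevant here. Reyes and Tomaselli [7] noted that small corrections become important at the center of a star close to the limit, and Arrechea et al. [8] found that negative central energies allow the limit to be exceeded.

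#### 1.1.2 Metric-affine stars

Less is known for Ricci-based gravities (RBGs), the metric-affine family containing Palatini $f(\mathcal R)$ and Eddington-inspired Born-Infeld (EiBI) gravity [9]. The closest result, reported in [1], is that of Feng, Geng and Luo [10] for EiBI gravity with parameter $\epsilon>0$:

$$\frac{r_S}{2M}\ge\frac98+\frac{3\pi}{8}\epsilon(\bar\rho-\bar P)+O(\epsilon^2).\tag{1}$$

The bars denote values at an unspecified interior point, so this bound depends on the EOS. It also assumes the monotonicity of an additional effective density, and an energy condition which implies $P\le\rho$. When that energy condition fails, their argument returns $4/9$.

A related problem is the matching to the exterior. Barausse et al. [11] and Pani and Sotiriou [12] found curvature divergences at the surface of polytropes. Junction conditions for Palatini $f(\mathcal R)$ were introduced in [1] and completed by Olmo and Rubiera-Garcia [13], who obtained a consistent matching for polytropic exponents $\Gamma<2$. Both works leave the other RBGs open. Later analyses cover Palatini $f(\mathcal R,T)$ [14], generalized couplings [15] and general metric theories [16].

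#### 1.1.3 This work: aim and limitations

We consider the action

$$\mathcal S=\frac1{16\pi}\int d^4x\sqrt{-g}\,f+\mathcal S_m[g,\psi_m],\qquad f=\ell^{-2}F(\ell^2\mathbf R)=\mathcal R+\alpha\mathcal R^2+\beta\mathcal R_{\mu\nu}\mathcal R^{\mu\nu}+O(\ell^4\mathbf R^3).\tag{2}$$

Here $\mathcal R_{\mu\nu}$ is the symmetrized Ricci tensor of the independent connection, $\mathbf R$ is the matrix $g^{\mu\lambda}\mathcal R_{\lambda\nu}$, and $\ell$ is a length. The function $F$ is a fixed function of traces of powers of its argument, analytic at zero. Thus $\alpha$ and $\beta$ are fixed multiples of $\ell^2$. We define

$$\tau=3\alpha+\beta,\qquad\sigma=-(\alpha+\beta).$$

By a *star* we mean a static, spherical, horizonless perfect-fluid solution with a regular center and a Schwarzschild exterior, such that:

- $\rho$ and $P$ are continuous, non-negative and non-increasing outwards, with $\rho+P>0$ precisely for $r<r_S$;
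- $\ell^2(\rho_c+P_c)\le u_0$, where $u_0>0$ is a fixed number, small enough in terms of $F$.

Continuity is forced by the junction conditions (Sec. 2.2). The second condition keeps the star on the branch of the theory connected to GR. No other restriction is placed on the EOS.

Let $\mathcal C_{\max}$ be the supremum of $\mathcal C$ over all stars of radius $r_S$. We shall prove that, as $\ell/r_S\to0$,

$$\boxed{\ \mathcal C_{\max}=\frac49-\left(\frac{49\pi^2}{243}\right)^{1/3}\left(\frac{\tau}{r_S^2}\right)^{2/3}+O\!\left((\ell/r_S)^{5/3}\right)\qquad\text{if }\tau>0,\ }\tag{3}$$

$$\boxed{\ c_1\frac{\ell}{r_S}\le\mathcal C_{\max}-\frac49\le c_2\frac{\ell}{r_S}\qquad\text{if }\tau<0,\ }\tag{4}$$

with constants $c_1,c_2>0$. For $\tau=0$ we obtain $\mathcal C_{\max}=4/9+O(\ell/r_S)$. In EiBI gravity with $\epsilon>0$, Eq. (3) also holds without the restriction on $\rho_c+P_c$.

As in Buchdahl's theorem, neither causality nor stability is imposed. Matter shells are not considered.

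#### Notation

We set $G=c=1$. The subindices $c$ and $S$ refer to the center and the surface, and primes are radial derivatives. The letter $C$ and the constants implied by $O(\cdot)$ depend only on $F$ and $u_0$, never on the star. We write $y\asymp z$ if $y/z$ lies between two such positive constants. Differentials of continuous functions of bounded variation are understood in the Stieltjes sense.

### 1.2 Stellar structure in General Relativity

Let us first derive the identity on which our analysis rests. Consider Einstein's equations for a fluid $(\tilde\rho,\tilde P)$ and the metric

$$q_{\mu\nu}dx^\mu dx^\nu=-A^2dt^2+\frac{dr^2}{w^2}+r^2d\Omega^2,\qquad w^2=1-\frac{2m}{r},$$

with $A,w>0$, $m(0)=0$, and $A=w$ in the exterior. The Tolman-Oppenheimer-Volkoff (TOV) equations are

$$m'=4\pi r^2\tilde\rho,\qquad\frac{A'}A=\frac{m+4\pi r^3\tilde P}{r^2w^2},\qquad\tilde P'=-\tilde x\frac{A'}A,\qquad\tilde x\equiv\tilde\rho+\tilde P.\tag{5}$$

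We introduce

$$\mu=\frac m{r^3},\qquad Z=\frac{wA'}r=(\mu+4\pi\tilde P)\frac Aw,\qquad\Delta=m-\frac{4\pi}3r^3\tilde\rho=-\frac{4\pi}3\int_0^rs^3d\tilde\rho(s).\tag{6}$$

Differentiating and using (5) gives

$$\mu'=-\frac{3\Delta}{r^4},\qquad Z'=\frac Aw\mu',\qquad d(\tilde xA)=A\,d\tilde\rho,\qquad(r^3Z)'=4\pi r^2(\tilde\rho+3\tilde P)\frac Aw.\tag{7}$$

The second relation is Buchdahl's equation [2]. At the surface, $Z=\mu_S=M/r_S^3$.

Let $w_0^2=1-2\mu_Sr^2$ and $E=A-(1-w_0)/2$. Then $E(0)=A_c$, while the surface value of $E$ measures the distance to Buchdahl's limit:

$$D\equiv E(r_S)=\frac{3w_S-1}2,\qquad\frac49-\mathcal C=\frac29D(1+D).\tag{8}$$

Its derivative is

$$E'=\frac{rZ}{w}-\frac{r\mu_S}{w_0}=\frac rw(Z-\mu_S)+\frac{2\mu_Sr^3(\mu-\mu_S)}{ww_0(w+w_0)}.\tag{9}$$

By (7), $\mu-\mu_S=\int_r^{r_S}3\Delta s^{-4}ds$ and $Z-\mu_S=\int_r^{r_S}3\Delta s^{-4}(A/w)\,ds$. Integrating (9) from any $r_1\in[0,r_S)$ and exchanging the order of integration yields the exact identity

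$$D=E(r_1)+\int_{r_1}^{r_S}\frac{3\Delta(r)}{r^4}W(r_1,r)\,dr,\tag{10}$$

$$W(r_1,r)=\frac{A(r)}{w(r)}\int_{r_1}^r\frac{s\,ds}{w}+\mu_S\int_{r_1}^r\frac{2s^3ds}{ww_0(w+w_0)}.\tag{11}$$

No monotonicity has been used so far.

The limiting uniform star of unit radius has $\mu=4/9$, $w=w_0=w_B\equiv(1-8r^2/9)^{1/2}$ and $A=(1-w_B)/2$. For this star both terms of $W(0,r)$ equal $9(1-w_B)^2/(16w_B)$, so that

$$\frac{W(0,r)}{r^4}=k(r)\equiv\frac{8}{9w_B(1+w_B)^2},\qquad\int_0^13k\,dr=\sqrt2\int_0^{1/\sqrt2}(1+t^2)\,dt=\frac76,\tag{12}$$

where $t^2=(1-w_B)/(1+w_B)$.

## 2. Stellar structure in Ricci-based gravity

### 2.1 Field equations

Let $\Sigma=\partial f/\partial\mathbf R$ and $V=\sqrt{\det\Sigma}$. Write $\mathbf T$ for the matrix $T^\mu{}_\nu$ and $T$ for its trace. We use the Einstein-frame representation of Afonso et al. [18], obtained earlier for EiBI fluids by Delsate and Steinhoff [17]. Up to a projective mode, the connection is the Levi-Civita connection of a metric $q$, and the field equations of (2) are equivalent to

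$$\Sigma\mathbf R-\tfrac12f\,\mathbb 1=8\pi\mathbf T,\qquad q^{-1}g=\frac\Sigma V,\qquad G^\mu{}_\nu(q)=8\pi\tilde T^\mu{}_\nu\equiv\frac{8\pi T^\mu{}_\nu-\frac12(f+8\pi T)\delta^\mu_\nu}{V}.\tag{13}$$

For small $\ell^2\mathbf T$, the first equation determines $\mathbf R=8\pi(\mathbf T-\frac12T\mathbb 1)+\dots$ as an analytic function of $\mathbf T$. Its trace gives $\mathcal R=-8\pi T$ up to cubic terms. Moreover,

$$\Sigma=(1+2\alpha\mathcal R)\mathbb 1+2\beta\mathbf R+\dots,\qquad V=1+(4\alpha+\beta)\mathcal R+\dots$$

It follows that

$$g_{\mu\nu}=q_{\mu\nu}+16\pi(\beta T_{\mu\nu}+\alpha Tq_{\mu\nu})+O(\ell^4\mathbf T^2).\tag{14}$$

A perfect fluid is mapped to a perfect fluid. Writing $x=\rho+P$ and $u=\ell^2x$, one has $\tilde x=x/V$ and

$$\begin{aligned}\tilde\rho&=\rho+12\pi\tau x^2-8\pi(\sigma+3\tau)\rho^2+O(\ell^4x^3),\\ \tilde P&=P+4\pi\sigma x^2+8\pi(\sigma+3\tau)P^2+O(\ell^4x^3).\end{aligned}\tag{15}$$

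By analyticity these expansions can be differentiated:

$$\begin{aligned}d\tilde\rho&=[1+O(u)]\,d\rho+x\,[24\pi\tau+O(\ell^2u)]\,dP,\\ d\tilde P&=x\,[8\pi\sigma+O(\ell^2u)]\,d\rho+[1+O(u)]\,dP.\end{aligned}\tag{16}$$

RBG stars thus correspond to the solutions of (5) with these sources. Since $g=q$ in vacuum, $M$ and $r_S$ are the same in both frames. For small $u_0$ we have $\tilde\rho+3\tilde P>0$ inside a star, so (7) and (5) give $A'>0$ and $\tilde P>0$ for $0<r<r_S$.

### 2.2 Junction conditions

Let us drop spherical symmetry for a moment and glue two smooth solutions along a timelike hypersurface carrying no matter. We require that the induced metrics of $q$ and $g$ be continuous and that (13) hold in the sense of distributions. Let $n$ be the unit normal and $\gamma_{ab}$ the induced metric, both with respect to $q$, and let square brackets denote jumps. We assume that the components of $\ell^2\mathbf T$ in an adapted $q$-orthonormal frame are small.

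Since $\tilde T^\mu{}_\nu$ has no singular part, Israel's conditions [19] give $[K_{ab}(q)]=0$. The Gauss-Codazzi equations then give $[\tilde T_{\mu\nu}]n^\nu=0$. The ten quantities $(g_{ab},\tilde T_{\mu\nu}n^\nu)$ are therefore continuous.

These quantities are analytic functions of the ten frame components of $\mathbf T$. (This matrix is symmetric also with respect to $q$, because it commutes with $\Sigma$.) By (14), the kernel of the differential of this map at $\mathbf T=0$ is defined by

$$\delta T_{\mu\nu}n^\nu=0,\qquad\beta\,\delta T_{ab}+\alpha\,\delta T\,\gamma_{ab}=0.$$

The trace of the second equation is $\tau\,\delta T=0$. If $\beta\tau\ne0$ the kernel is trivial, and the inverse function theorem makes the map injective near zero. Hence

$$[\gamma_{ab}]=0,\qquad[K_{ab}(q)]=0,\qquad[T^\mu{}_\nu]=0\qquad\qquad(\beta\tau\neq0).\tag{17}$$

Conversely, (17) makes $g$ continuous and leaves no singular part in (13). These are thus the necessary and sufficient conditions. In $f(\mathcal R)$ gravity, by contrast, the continuity of $g=q/f_{\mathcal R}$ constrains only the trace [1,13].

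The normal derivative of $\mathbf T$ may still jump. At a boundary with vacuum the quadratic terms in (14) have vanishing first derivatives, so that

$$[K_{ab}(g)]=8\pi\left(\beta[\nabla_nT_{ab}]+\alpha\gamma_{ab}[\nabla_nT]\right).\tag{18}$$

For $\beta=0$ the trace of (18) agrees with the condition found in [1].

For a static fluid sphere no condition on $\beta\tau$ is needed. To first order, the continuous quantities are

$$g_{tt}/q_{tt}=1+16\pi(\sigma\rho+3\alpha P),\qquad g_{\theta\theta}/q_{\theta\theta}=1+16\pi(\tau P-\alpha\rho),\qquad\tilde P=P.$$

They determine $(\rho,P)$ near zero whenever $(\alpha,\beta)\ne(0,0)$. This justifies the continuity assumed in our definition of a star.

### 2.3 Stellar surfaces

If $\sigma>0$, the two terms of $d\tilde P$ in (16) have the same sign in any star. Since $d\tilde P=-\tilde x\,d\ln A$, for small $u_0$ we obtain

$$|d\rho|\le\frac{d\ln A}{4\pi\sigma},\qquad|dP|\le2x\,d\ln A.$$

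Thus $\rho$, $P$ and $g$ are Lipschitz continuous for every EOS. For a polytrope with $\Gamma>2$ one has $dP/d\rho=o(\rho)$, and the slope at the surface is

$$\rho'(r_S^-)=-\frac{M}{8\pi\sigma\,r_S(r_S-2M)}.$$

This extends to RBGs the smoothing caused by the effective $\rho^2$ pressure of EiBI gravity, found by Pani et al. [20] and Sham et al. [21].

If $\sigma<0$, then $\tilde P>0$ and (15) require $P\ge4\pi|\sigma|\rho^2[1-O(u)]$. No star then ends in a polytrope with $\Gamma>2$.

In neither case does one meet the divergence of $[\nabla_nT]$ for $\Gamma>2$ obtained in [13]. The estimate $P'\sim P^{1/\Gamma}$ used there omits the first term of $d\tilde P$, which dominates in that range. The pointwise curvature divergences for $3/2<\Gamma<2$ [11,12] are not affected by this argument.

## 3. Constraints on compactness

### 3.1 Induced compressibility

Suppose $\tau>0$. By (16), $\tilde\rho$ grows with the pressure even if the physical fluid is incompressible. More precisely, every star satisfies

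$$-d\tilde\rho\ \ge\ \frac{24\pi\tau\tilde x}{1+C\ell^2\tilde x}\,(-d\tilde P)=\varphi(\tilde x)\,d\ln A,\qquad\varphi(y)\equiv\frac{24\pi\tau y^2}{1+C\ell^2y}.\tag{19}$$

To see this, compare the coefficients of the non-negative measures $-d\rho$ and $-dP$. For $-d\rho$ the left side has $1+O(u)$ and the right side has $O(u^2)$. For $-dP$ the ratio of left to right is $[1+O(u)](1+C\ell^2\tilde x)$, which is at least one for $C$ large and $u_0$ small. Note that $\varphi$ is increasing.

In EiBI gravity, $f=(2/\epsilon)(\sqrt{\det(\mathbb 1+\epsilon\mathbf R)}-1)$, so that $\sigma=\tau=\epsilon/4$. For $\epsilon=\ell^2>0$ no smallness is needed. Define

$$a^2=1+8\pi\epsilon\rho,\qquad b^2=1-8\pi\epsilon P>0,\qquad X=\frac a{b^3},\qquad Y=\frac1{ab}.$$

The exact sources are $16\pi\epsilon\tilde\rho=2+X-3Y$ and $16\pi\epsilon\tilde P=X+Y-2$ [10,17]. Hence $X-Y=8\pi\epsilon\tilde x>0$ inside the star, and

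$$\begin{aligned}16\pi\epsilon\,d\tilde\rho&=(X+3Y)\,d\ln a+3(X-Y)\,d\ln b^{-1},\\16\pi\epsilon\,d\tilde P&=(X-Y)\,d\ln a+(3X+Y)\,d\ln b^{-1}.\end{aligned}$$

Both $a$ and $b^{-1}$ are non-increasing outwards. Therefore $\tilde\rho$ and $\tilde P$ are non-increasing, and they are non-negative because they vanish at the surface. Comparing coefficients gives

$$-d\tilde\rho\ge\frac{3(X-Y)}{3X+Y}(-d\tilde P).$$

Since $3X+Y=4+8\pi\epsilon(\tilde\rho+5\tilde P)\le4+40\pi\epsilon\tilde x$, Eq. (19) holds with $C=10\pi$ at all densities.

### 3.2 The upper bound for $\tau>0$

In this subsection we use only (19) and the TOV equations. Choose units with $r_S=1$, and define

$$\delta=\ell^{1/3},\qquad J=\frac{7\pi\tau}{3\sqrt2},\qquad D_*=\min_{\eta>0}\left(\eta+\frac J{\sqrt\eta}\right)=3\left(\frac J2\right)^{2/3}\asymp\delta^4.\tag{20}$$

Our goal is $D\ge D_*-O(\delta^5)$, so we may assume $D\le D_*$.

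By (19), $\tilde\rho$ is non-increasing and non-negative, so $\Delta$ is non-negative and non-decreasing. Equations (7) and (9) then give

$$\mu\ge\mathcal C,\qquad Z\ge\mathcal C,\qquad w\le w_0,\qquad E'\ge0,\qquad0<E\le D.\tag{21}$$

In particular $\mathcal C=4/9-O(\delta^4)$ and $A\ge(1-w_0)/2\ge\mathcal Cr^2/2$. We split the star at $r=\delta$.

*The outer region.* By (21), replacing $w$ by $w_0$ and $A$ by $(1-w_0)/2$ in (11) can only decrease $W$. After this replacement, moving the lower limit from $\delta$ to $0$ changes $W$ by $O(\delta^2r^2)$. Hence

$$W(\delta,r)/r^4\ge k(r)-O(\delta^2/r^2)\qquad(\delta\le r\le1).$$

Using $\Delta(r)\ge\Delta(\delta)$ in (10), together with (12), we find

$$D\ge E(\delta)+\left[\tfrac76-O(\delta)\right]\Delta(\delta).\tag{22}$$

*The pressure in the inner region.* The same inequalities give $W(0,r)\ge\mathcal Cr^4/2$. Equation (10) with $r_1=0$ then implies

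$$D\ge\tfrac12\mathcal C\delta^4\int_\delta^1(-\mu')\,dr=\tfrac12\mathcal C\delta^4\,[\mu(\delta)-\mathcal C].$$

Thus $\mu(\delta)=O(1)$ and $w(\delta)=1-O(\delta^2)$. Also $A(\delta)=O(\delta^2)$, because $E\le D$. At $r=\delta$ we therefore have

$$4\pi\tilde xA\ge4\pi\tilde PA=Zw-\mu A\ge\tfrac49-O(\delta^2).$$

By (7), $\tilde xA$ is non-increasing, so

$$\tilde x\ge\frac{1-O(\delta^2)}{9\pi A}\qquad(0\le r\le\delta).\tag{23}$$

*The excess mass of the inner region.* Put $\eta=E(\delta)+\delta^5$, so that $\delta^5\le\eta\le C\delta^4$. On $[0,\delta]$ we have $A\le\eta+\frac29r^2[1+O(\delta^2)]$. Wherever $A\ge\eta$ this gives

$$r^3\ge[1-O(\delta^2)]\left(\tfrac92\right)^{3/2}(A-\eta)^{3/2}.$$

At the same points $\ell^2/A\le\delta$, so (23) and the monotonicity of $\varphi$ give

$$\varphi(\tilde x)\ge[1-O(\delta)]\frac{8\tau}{27\pi A^2}.$$

Finally, $A$ increases from $A_c\le\eta$ to $A(\delta)\ge\delta^2/5$. Inserting these estimates and (19) into (6) yields

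$$\Delta(\delta)\ge[1-O(\delta)]\frac{8\sqrt2\,\tau}3\int_\eta^{\delta^2/5}\frac{(A-\eta)^{3/2}}{A^3}dA.$$

For any $A_1\ge\eta$ one has

$$\int_\eta^{A_1}\frac{(A-\eta)^{3/2}}{A^3}dA=\frac{3\pi}{8\sqrt\eta}-O(A_1^{-1/2}),\tag{24}$$

because the complete integral is a beta function and the tail is at most $2A_1^{-1/2}$. Since $\sqrt\eta/\delta=O(\delta)$, we conclude that $\Delta(\delta)\ge[1-O(\delta)]\sqrt2\,\pi\tau/\sqrt\eta$.

Substitution into (22) gives

$$D+\delta^5\ge\eta+[1-O(\delta)]\frac J{\sqrt\eta}\ge[1-O(\delta)]D_*.$$

Since $\frac29D_*=(49\pi^2/243)^{1/3}\tau^{2/3}$, Eq. (8) now gives the upper bound on $\mathcal C_{\max}$ contained in (3).

### 3.3 Stars with an incompressible core

We now construct stars that saturate this bound when $\tau>0$ and exceed $4/9$ when $\tau<0$. The signs of $\tau$ and $\sigma$ are arbitrary. The core density is $\rho_0=1/(3\pi L^2)$, and we use units with $L=1$.

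*The equation of state.* We use the parameter $h=\ln(A_S/A)$, for which $d\tilde P/dh=\tilde x$. Fix a smooth non-decreasing function $\chi$ that vanishes precisely on $(-\infty,0]$ and equals one on $[1,\infty)$. Set

$$\rho=\rho_0\,\chi(h/h_0),\qquad h_0=H\ell^2\rho_0,$$

with $H$ a large fixed number. By (16), the condition $d\tilde P/dh=\tilde x$ is a smooth differential equation of the form

$$\frac{dP}{dh}=x\,[1+O(u)+O(1/H)],\qquad P(0)=0.$$

Its solution vanishes for $h\le0$ and increases strictly for $h>0$. This defines a monotone EOS. In the envelope $0\le h\le h_0$ one has $P=O(\ell^2)$.

Let $\mathcal A=e^{-h}/3$, a constant multiple of $A$, and let $\eta$ now denote its central value. We assume that

$$\zeta\equiv\ell^2/\eta+\eta^{1/4}$$

is sufficiently small. In the core $h\ge h_0$ we have $d\rho=0$, and (7) and (16) give $d(\tilde x\mathcal A)^{-1}/dh=O(\ell^2/\mathcal A)$. At $h_0$ one has $(\tilde x\mathcal A)^{-1}=9\pi+O(\ell^2)$. Integrating, we obtain throughout the core

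$$\tilde x=\frac{1+O(\zeta)}{9\pi\mathcal A},\qquad-d\tilde\rho=\frac{8[\tau+O(\zeta\ell^2)]}{27\pi}\frac{d\mathcal A}{\mathcal A^3},\qquad\tilde\rho=\rho_0+O\!\left(\frac{\ell^2}{\mathcal A^2}\right).\tag{25}$$

In particular $u=O(\zeta)$ stays below $u_0$.

*The solution.* We integrate the TOV equations outwards from $\mathcal A(0)=\eta$. The sources are smooth functions of $h$. By the standard theory of this singular initial value problem [22], there is a unique smooth solution near the center, and it depends continuously on the parameters.

Let $\mathcal Z=w\mathcal A'/r$. Consider the largest initial interval of the core, within $r\le1.02$, on which $\frac13\le\mathcal Z\le\frac12$ and $\frac14\le w\le2$. On this interval $\mathcal A'\asymp r$ and $\mathcal A\asymp\eta+r^2$, so (25) implies

$$\left|m-\tfrac49r^3\right|\le C\frac{\ell^2r}\eta,\qquad|\Delta|\le C\ell^2\int_0^r\frac{s^4ds}{(\eta+s^2)^3}\le\frac{C\ell^2}{\sqrt\eta}\min\left(1,\frac{r^5}{\eta^{5/2}}\right).\tag{26}$$

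Equation (7) then gives $|\mathcal Z-\mathcal Z(0)|\le C\ell^2/\eta$. Moreover, $\mathcal Z(0)=4\pi\eta(\tilde x_c-\frac23\tilde\rho_c)=\frac49+O(\zeta)$. Therefore

$$\mathcal Z=\tfrac49+O(\zeta),\qquad w=w_B+O(\zeta),\qquad\mathcal A=\eta+[1+O(\zeta)]\frac{1-w_B}2.\tag{27}$$

Since $w_B(1.02)>1/4$, these estimates strictly improve the assumed bounds. They therefore persist until the core ends, at $\mathcal A=e^{-h_0}/3$. By (27) this happens at $r=1+O(\zeta)$.

In the envelope the sources are bounded and $\mathcal A'$ is close to $4/3$. The surface $\mathcal A=1/3$ is thus reached after a further distance $O(\ell^2)$, over which (27) remains valid and $\Delta=O(1)$. We have obtained a star with

$$r_S=1+O(\zeta),\qquad\mu_S=\tfrac49+O(\zeta),\qquad A=3w_S\mathcal A=[1+O(\zeta)]\mathcal A.$$

Both $\rho$ and $P$ vanish to all orders at the surface, so $q$ and $g$ are smooth everywhere.

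*Its compactness.* Equations (11) and (27) give

$$W(0,r)/r^4=k(r)+O(\zeta)+O(\eta/r^2).$$

They also allow us to write $r^3=(9/2)^{3/2}(\mathcal A-\eta)^{3/2}[1+O(\zeta+r^2)]$. Combining this with (6), (24) and (25), we find in the core

$$\Delta(r)=\frac{\sqrt2\,\pi\tau}{\sqrt\eta}+O\!\left(\frac{\zeta\ell^2}{\sqrt\eta}\right)+O\!\left(\frac{\ell^2}{\sqrt{\eta+r^2}}\right).$$

We insert these expressions into (10) with $r_1=0$. The last error in $\Delta$ contributes $O(\ell^2\ln\eta^{-1})$. The term $\eta/r^2$ contributes $O(\ell^2)$ by (26), and the envelope also contributes $O(\ell^2)$. All three are $O(\zeta\ell^2/\sqrt\eta)$. Hence

$$D=\eta+\frac J{\sqrt\eta}+O\!\left(\zeta\eta+\frac{\zeta\ell^2}{\sqrt\eta}\right),\tag{28}$$

with $J$ as in (20). There are three cases.

- For $\tau>0$ take $\eta=(J/2)^{2/3}$. Then $\zeta=O(\ell^{1/3})$ and $D=D_*+O(\ell^{5/3})$.
- For $\tau<0$ take $\eta=\lambda\ell^2$, with $\lambda$ large and fixed. Then $\zeta\to1/\lambda$ as $\ell\to0$. For small $\ell$ we get $D\le J/(2\sqrt\eta)$, which is a fixed negative multiple of $\ell$.
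- For $\tau=0$ the same choice gives $D=O(\ell)$.

In each case, at fixed $\ell$, the radius $r_S=L[1+O(\zeta)]$ depends continuously on $L$ and so takes every sufficiently large value. Replacing $L$ by $r_S$ does not change the form of the errors. By (8), this completes the proof of (3). It also proves the lower bounds in (4) and for $\tau=0$.

### 3.4 The upper bound for arbitrary $\tau$

It remains to limit the violation when $\tilde\rho$ need not be monotone. We set $r_S=1$ again and define $I(r)=\ell^2\int_0^rs^2x^2ds$. By (16) and $0\le-dP\le-dx$, every star satisfies $d\tilde\rho\le-C\ell^2d(x^2)$. Integrating by parts in (6), and using (15) for $m$, we get

$$\Delta\ge-CI,\qquad m\ge\frac{4\pi}3r^3\rho-CI.\tag{29}$$

*A bound on the matter.* We claim that $r^2x<16$. Otherwise, let $r_*$ be the first radius at which $r^2x=16$. On $[0,r_*]$ we have $I\le16u_0r$. For small $u_0$, Eqs. (15) and (29), together with $2m<r$, give on this interval

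$$r^2\rho\le1,\qquad m\ge-r/2,\qquad r^2|\tilde P-P|\le1,\qquad r^2|\tilde x-x|\le1.$$

On $[r_*/2,r_*]$ monotonicity gives $r^2x\ge4$. Hence $2\le r^2\tilde P\le17$ and $\tilde x/\tilde P\ge3/5$ there. The TOV equation then yields

$$-r(\ln\tilde P)'\ge\frac35\cdot\frac{8\pi-\frac12}2>7.$$

So $r^2\tilde P$ decreases by a factor of at least $32$ across $[r_*/2,r_*]$. This contradicts $2\le r^2\tilde P\le17$ and proves the claim.

It follows that $x\le\min(u_0/\ell^2,16/r^2)$, and so $I=O(\ell)$. By (29), $\Delta\ge-m_0$ for some positive $m_0=O(\ell)$.

*A bound on the redshift.* Suppose $\mathcal C>4/9$. From (7) and $A'>0$ we obtain

$$w^2\le w_B^2+\frac{2m_0}r,\qquad(Z^2)'=\frac{(A^2)'\mu'}r\le\frac{3m_0(A^2)'}{r^5}.$$

Let $r_1\in(0,1)$ be the largest radius at which $A=r^2$. It exists because $A_c>0$ and $A_S<1$. On $[r_1,1]$ we have $A\le r^2$, and an integration by parts gives $\int_r^1(A^2)'s^{-5}ds\le5/r$. Therefore $Z^2\ge(4/9)^2-15m_0/r$. Since $Z>0$ and $w_B\ge1/3$,

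$$A'=\frac{rZ}w\ge\frac{4r}{9w_B}-Cm_0\qquad(r_1\le r\le1).$$

Integrating, and using $(1-w_B)/2\le r^2$, we find

$$A_S\ge\frac13+r_1^2-\frac{1-w_B(r_1)}2-Cm_0\ge\frac13-Cm_0.$$

As $\mathcal C=(1-A_S^2)/2$, every star satisfies $\mathcal C\le4/9+O(\ell)$. This completes the proof of (4) and of the statement for $\tau=0$.

### 3.5 Eddington-inspired Born-Infeld and $f(\mathcal R)$ gravity

For EiBI gravity with $\epsilon>0$, Eq. (3) becomes

$$\mathcal C_{\max}=\frac49-\left(\frac{49\pi^2}{3888}\right)^{1/3}\left(\frac\epsilon{r_S^2}\right)^{2/3}+O\!\left((\epsilon/r_S^2)^{5/6}\right),\tag{30}$$

where the coefficient is approximately $0.499$. Unlike (1), this bound involves only $M$, $r_S$ and $\epsilon$. It needs neither of the additional hypotheses behind (1), and its leading correction is attained. That correction is also parametrically larger than $\epsilon/r_S^2$, so an expansion in integer powers of $\epsilon$ cannot capture it. For $\epsilon<0$, Eq. (4) shows that the theory has smooth stars beyond $4/9$.

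For Palatini $f(\mathcal R)=\mathcal R+\alpha\mathcal R^2+\dots$ one has $\tau=3\alpha$. If $\alpha>0$, the limit is lowered by $(49\pi^2/27)^{1/3}(\alpha/r_S^2)^{2/3}$ at leading order. If $\alpha<0$, it is exceeded by an amount of order $|\alpha|^{1/2}/r_S$.

## 4. Conclusion and perspectives

We have shown that, for $3\alpha+\beta\neq0$, the sign of this combination decides whether Buchdahl's limit survives in Ricci-based gravity. When it is positive, the limit is lowered by the amount (3), which is independent of the EOS and of the higher-order terms in the Lagrangian. When it is negative, the limit is violated by the amount (4). The same combination enters the junction conditions (17).

The fractional power has a simple origin, visible in (28). Approaching $4/9$ requires a small central lapse $\eta$, and hence a central pressure of order $1/\eta$. The quadratic curvature terms turn this pressure into an additional central mass proportional to $\tau/\sqrt\eta$. For $\tau>0$ the two effects compete, and they balance at $\eta\asymp(\tau/r_S^2)^{2/3}$. At that point $\ell^2P_c$ is only of order $(\ell/r_S)^{2/3}$, which explains why the cubic terms do not contribute.

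Several questions remain open. Our results are asymptotic and do not give $\mathcal C_{\max}$ for $r_S\sim\ell$. For $\tau<0$ we have determined the order of the excess but not its coefficient, and for $\tau=0$ only a bound on the correction. Finally, the extremal stars have incompressible cores, like their GR counterpart. Causality, together with the dominant energy condition, lowers the GR limit to about $0.364$ [23], and the corresponding bound in RBGs is the natural next step towards a comparison with neutron star data.

## References

[1] G. J. Olmo, D. Rubiera-Garcia, A. Wojnar, *Stellar structure models in modified theories of gravity: lessons and challenges*, arXiv:1912.05202.

[2] H. A. Buchdahl, *General relativistic fluid spheres*, Phys. Rev. **116** (1959) 1027.

[3] R. Goswami, S. D. Maharaj, A. M. Nzioki, *Buchdahl-Bondi limit in modified gravity: packing extra effective mass in relativistic compact stars*, arXiv:1506.04043.

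[4] R. Carpio Fernández, Á. de la Cruz-Dombriz, *Toward a realistic Buchdahl limit in f(R) theories of gravity*, arXiv:2501.07933.

[5] P. Bueno et al., *Buchdahl limits in theories with regular black holes*, arXiv:2512.19796.

[6] J. Arrechea, R. Carballo-Rubio, M. Visser, *Effective geometrostatics of spherical stars beyond general relativity*, arXiv:2603.24269.

[7] I. A. Reyes, G. M. Tomaselli, *Quantum field theory on compact stars near the Buchdahl limit*, arXiv:2301.00826.

[8] J. Arrechea, C. Barceló, R. Carballo-Rubio, L. J. Garay, *Semiclassical relativistic stars*, Sci. Rep. **12** (2022) 15958.

[9] M. Bañados, P. G. Ferreira, *Eddington's theory of gravity and its progeny*, Phys. Rev. Lett. **105** (2010) 011101.

[10] W.-X. Feng, C.-Q. Geng, L.-W. Luo, *The Buchdahl stability bound in Eddington-inspired Born-Infeld gravity*, Chin. Phys. C **43** (2019) 083107, arXiv:1810.06753.

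[11] E. Barausse, T. P. Sotiriou, J. C. Miller, *A no-go theorem for polytropic spheres in Palatini f(R) gravity*, Class. Quant. Grav. **25** (2008) 062001.

[12] P. Pani, T. P. Sotiriou, *Surface singularities in Eddington-inspired Born-Infeld gravity*, Phys. Rev. Lett. **109** (2012) 251102.

[13] G. J. Olmo, D. Rubiera-Garcia, *Junction conditions in Palatini f(R) gravity*, Class. Quant. Grav. **37** (2020) 215002, arXiv:2007.04065.

[14] J. L. Rosa, D. Rubiera-Garcia, *Junction conditions of Palatini f(R,T) gravity*, arXiv:2204.12944.

[15] J. C. Feng, S. Mukohyama, S. Carloni, Phys. Rev. D **105** (2022) 104036.

[16] J. M. M. Senovilla, *Junction conditions for general gravitational theories*, arXiv:2603.04645.

[17] T. Delsate, J. Steinhoff, *New insights on the matter-gravity coupling paradigm*, Phys. Rev. Lett. **109** (2012) 021101.

[18] V. I. Afonso, G. J. Olmo, D. Rubiera-Garcia, *Mapping Ricci-based theories of gravity into general relativity*, Phys. Rev. D **97** (2018) 021503.

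[19] W. Israel, *Singular hypersurfaces and thin shells in general relativity*, Nuovo Cim. B **44** (1966) 1.

[20] P. Pani, V. Cardoso, T. Delsate, *Compact stars in Eddington inspired gravity*, Phys. Rev. Lett. **107** (2011) 031101.

[21] Y.-H. Sham, P. T. Leung, L.-M. Lin, *Compact stars in Eddington-inspired Born-Infeld gravity: anomalies associated with phase transitions*, Phys. Rev. D **87** (2013) 061503.

[22] A. D. Rendall, B. G. Schmidt, *Existence and properties of spherically symmetric static fluid bodies with a given equation of state*, Class. Quant. Grav. **8** (1991) 985.

[23] A. Fujisawa et al., *Maximum mass of a barotropic spherical star*, arXiv:1503.01517.
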